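# A short proof of the sharp entropy dissipation estimate for the Landau–Coulomb equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** S. Ji proved that the entropy dissipation of the Landau–Coulomb operator controls the $L^3_{-5/3}$ norm of the density, and that both exponents are optimal. We give short, self-contained proofs of both results. The sharp weight comes from one application of the ordinary Sobolev inequality in the variable $y=e^{|v|}v$. No covering argument, extension theorem or regularized collision kernel is needed.

## 1. Introduction

### 1.1. Statements

Write $\langle v\rangle=(1+|v|^2)^{1/2}$ and $\|f\|_{L^p_{-q}}=\|\langle v\rangle^{-q}f\|_{L^p(\mathbb R^3)}$. We consider nonnegative $f\in W^{1,1}_{\rm loc}(\mathbb R^3)$ satisfying the hydrodynamic bounds

$$
0<m_0\le\int f\le M_0,\qquad \int |v|^2f\le E_0,\qquad \int f\log f\le H_0. \tag{H}
$$

Put $s=\nabla f/f$ on $\{f>0\}$ and $s=0$ elsewhere, so that $\nabla f=fs$ almost everywhere. The Landau–Coulomb matrix $a(z)=|z|^{-1}(I-z\otimes z/|z|^2)$ satisfies $a(z)\xi\cdot\xi=|z\times\xi|^2/|z|^3$. The entropy dissipation is therefore

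$$
D(f)=\frac12\int f(v)\,\Gamma(v)\,dv\in[0,\infty],
\qquad
\Gamma(v)=\int\frac{|(v-w)\times(s(v)-s(w))|^2}{|v-w|^3}\,f(w)\,dw .
$$

As in [10], time and position are frozen, and the evolution equation plays no role.

**Theorem 1** (Ji [10, Theorem 1.1]). *There is $c_1>0$, depending only on $m_0,M_0,E_0,H_0$, such that every $f$ as above satisfies*

$$
D(f)\ge c_1\|f\|_{L^3_{-5/3}}-24M_0^2 .
$$

**Theorem 2** (optimality; cf. [10, Theorem 1.2]). *Suppose that (H) holds with strict inequalities for $\varphi^2$, for some nonnegative $\varphi\in C_c^\infty(\mathbb R^3)$. Then there is a sequence of nonnegative $h_N\in C_c^\infty(\mathbb R^3)$ satisfying (H) such that $D(h_N)$ is bounded, while $\|h_N\|_{L^p_{-q}}\to\infty$ whenever $p>3$ and $q\in\mathbb R$, or $p=3$ and $q<5/3$.*

Theorem 2 gives Ji's optimality statement: an estimate $D(h)+1\ge c\|h\|_{L^p_{-q}}$, with $c>0$ depending only on the hydrodynamic bounds, forces $p\le3$, and forces $q\ge5/3$ if $p=3$.

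### 1.2. Previous work

Desvillettes [3] proved that $D(f)+1$ controls $\int\langle v\rangle^{-3}|\nabla\sqrt f|^2$, and hence $\|f\|_{L^3_{-3}}$. A simpler proof of the gradient bound is given in [6] and [7, Proposition 2.2]. It regularizes the kernel, expands the square and integrates by parts. Chaker and Silvestre [2] predicted the exponent $-5/3$ from their estimate for the Boltzmann operator.

Ji [10] proved this prediction, and his is the only proof of Theorem 1 that I know. He regularizes the kernel and adapts Silvestre's anisotropic ellipticity bound [11] to the new kernel. He then cuts $\mathbb R^3$ into annuli and covers each annulus by truncated cones with bounded overlap. Each piece is stretched by a linear map inspired by [1]. He checks that the stretched pieces are uniformly Lipschitz, applies Stein's extension theorem and the Sobolev inequality on each, and sums. Coverings by cells are also used for related anisotropic inequalities in the recent paper [12].

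### 1.3. What is new

The results are Ji's. The contribution of this note is the proofs, which have three new features.

1. **One global change of variables** (Lemma 3). The map $v\mapsto e^{|v|}v$ removes the anisotropy at all points at once. It replaces the annuli, the covering lemma, the local linear maps, the boundary geometry, the extension theorem and the summations.
2. **A pointwise gradient bound with the original kernel** (Lemma 2). We fix $v$ and integrate by parts once in $w$, on a ball centered at $v$, where no boundary term appears. This needs no decay or global integrability of $\nabla f$.
3. **One example for both optimality claims** (Section 3). It consists of two bumps with disjoint supports.

Several ideas are borrowed. Fixing $v$ and integrating by parts in $w$ is the strategy of Desvillettes and Villani [5, Part II] and of Desvillettes [3, 4]. Expanding the square comes from [6, 7]. Lemma 1 is a form of the known ellipticity estimate (see [5, Part I], [11] and [9, Proposition 2.1]). We prove it by the usual non-concentration argument, arranged to treat all velocities and directions together.

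None of these results is used as an input. Apart from basic calculus with weak derivatives, we quote only the classical Sobolev inequality

$$
\|U\|_{L^6(\mathbb R^3)}^2\le S\,\|\nabla U\|_{L^2(\mathbb R^3)}^2,\qquad U\in H^1(\mathbb R^3), \tag{S}
$$

where $S$ is an absolute constant.

## 2. Proof of Theorem 1

In this section $C$ denotes constants depending only on $m_0,M_0,E_0,H_0$. We write

$$
r=|v|,\qquad |\xi|_v=|\xi|+|v\times\xi|,\qquad R=\sqrt{2E_0/m_0}.
$$

Let $B_R$ be the ball of radius $R$ centered at the origin. Chebyshev's inequality gives $\int_{B_R}f\ge m_0/2$.

### 2.1. The mass does not concentrate near a line

**Lemma 1.** *There is $\kappa=\kappa(m_0,E_0,H_0)>0$ such that, for all $v,\xi\in\mathbb R^3$,*

$$
\int_{B_R}|(v-w)\times\xi|^2f(w)\,dw\ge\kappa\,|\xi|_v^2 .
$$

*Proof.* By homogeneity, assume $|\xi|=1$. The set $T=\{w\in B_R:|(v-w)\times\xi|<\delta\}$ lies in a cylinder of radius $\delta$ and length $2R$. Integrate the elementary inequality $xy\le x\log x+e^y$, valid for $x\ge0$ and $y\in\mathbb R$, with $x=f(w)$ and $y=\lambda\mathbf 1_T(w)-|w|^2$. This gives

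$$
\lambda\int_Tf\le H_0+E_0+\pi^{3/2}+2\pi R\delta^2e^\lambda .
$$

Take $\lambda=4(|H_0|+E_0+\pi^{3/2}+1)/m_0$, and define $\delta>0$ by $2\pi R\delta^2e^\lambda=1$. Then $\int_Tf\le m_0/4$, so $\int_{B_R\setminus T}f\ge m_0/4$. For $w\in B_R\setminus T$,

$$
|\xi|_v\le1+R+|(v-w)\times\xi|\le\Big(1+\frac{1+R}{\delta}\Big)|(v-w)\times\xi| .
$$

Square this and integrate against $f$ over $B_R\setminus T$. ∎

### 2.2. A pointwise gradient bound

**Lemma 2.** *For almost every $v$,*

$$
\frac{|s(v)|_v^2}{(1+r)^3}\le C\Big(\Gamma(v)+\frac1{1+r}\Big).
$$

*Proof.* Fix $v$, and put $\xi=s(v)$, $z=w-v$ and $\rho=R+r$. Let $B=\{w:|w-v|<\rho\}$, which contains $B_R$. The vector field $X(w)=|z|^2\xi-(z\cdot\xi)z$ satisfies

$$
(z\times\xi)\cdot(z\times\nabla f)=X\cdot\nabla f,\qquad X\cdot z=0,\qquad \operatorname{div}X=-2\,z\cdot\xi .
$$

In particular $X$ is tangent to $\partial B$, so $\int_BX\cdot\nabla f\,dw=2\int_B(z\cdot\xi)f\,dw$. Since $|z|<\rho$ on $B$, and $fs=\nabla f$, we get

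$$
\begin{aligned}
\rho^3\,\Gamma(v)
&\ge\int_B|z\times\xi-z\times s(w)|^2f(w)\,dw\\
&\ge\int_B|z\times\xi|^2f\,dw-2\int_BX\cdot\nabla f\,dw\\
&\ge\kappa|\xi|_v^2-4M_0\rho|\xi|\\
&\ge\frac\kappa2|\xi|_v^2-\frac{8M_0^2}{\kappa}\rho^2 .
\end{aligned}
$$

The third line uses Lemma 1, and the fourth uses Young's inequality and $|\xi|\le|\xi|_v$. The claim follows because $\rho\le C(1+r)$. ∎

### 2.3. The Sobolev inequality in the variable $e^{|v|}v$

**Lemma 3.** *There is an absolute constant $C_*$ such that, for every real-valued $u\in H^1_{\rm loc}(\mathbb R^3)$,*

$$
\Big(\int\frac{u^6}{(1+r)^5}\,dv\Big)^{1/3}\le C_*\int\frac{|\nabla u|_v^2+u^2}{(1+r)^3}\,dv .
$$

*Proof.* Suppose first that $u$ has compact support. The map $v\mapsto y=e^rv$ is a $C^1$ diffeomorphism of $\mathbb R^3$. Its derivative is $e^r(I+v\otimes v/r)$, equal to $I$ at the origin. It stretches the radial direction by $e^r(1+r)$ and the two tangential directions by $e^r$, so

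$$
dy=e^{3r}(1+r)\,dv .
$$

Define the compactly supported function $U\in H^1(\mathbb R^3)$ by

$$
U(y)=\frac{e^{-r/2}}{1+r}\,u(v).
$$

Let $\partial_ru$ and $\nabla_{\!\perp}u$ be the radial and tangential parts of $\nabla u$. The chain rule gives

$$
|\nabla_yU|^2=\frac{e^{-3r}}{(1+r)^4}\Big[\Big(\partial_ru-\frac u2-\frac u{1+r}\Big)^2+(1+r)^2|\nabla_{\!\perp}u|^2\Big].
$$

The exponentials thus cancel in both $U^6\,dy$ and $|\nabla_yU|^2\,dy$, and (S) reads

$$
\Big(\int\frac{u^6}{(1+r)^5}\,dv\Big)^{1/3}
\le S\int\Big[\Big(\partial_ru-\frac u2-\frac u{1+r}\Big)^2+(1+r)^2|\nabla_{\!\perp}u|^2\Big]\frac{dv}{(1+r)^3}.
$$

Since $r|\nabla_{\!\perp}u|=|v\times\nabla u|$, both $|\partial_ru|$ and $(1+r)|\nabla_{\!\perp}u|$ are at most $|\nabla u|_v$. The bracket is therefore at most $5(|\nabla u|_v^2+u^2)$.

For general $u$, apply this to $\chi_nu$, where $\chi_n=\min\{1,(n-r)_+\}$. Since $v\times\nabla\chi_n=0$, we have $|\nabla(\chi_nu)|_v\le|\nabla u|_v+|u|$. Let $n\to\infty$ and use monotone convergence on the left. ∎

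### 2.4. Conclusion

We may assume $D(f)<\infty$. Multiply Lemma 2 by $f(v)$ and integrate:

$$
\int\frac{f\,|s|_v^2}{(1+r)^3}\,dv\le C\big(D(f)+M_0\big).
$$

In particular $f|s|^2$ is locally integrable. Hence $u=\sqrt f$ belongs to $H^1_{\rm loc}$, with $\nabla u=\frac12\sqrt f\,s$ (differentiate $\sqrt{f+\varepsilon}$ and let $\varepsilon\to0$). Apply Lemma 3 to $u$, and use $1+r\le\sqrt2\,\langle v\rangle$ and $\int u^2\le M_0$. We obtain

$$
\|f\|_{L^3_{-5/3}}\le C\big(D(f)+M_0\big)\le C\max\Big\{1,\frac1{24M_0}\Big\}\big(D(f)+24M_0^2\big),
$$

where the last step uses $D(f)\ge0$. This proves Theorem 1. ∎

## 3. Proof of Theorem 2

In this section constants may depend on $\varphi,p,q$, but not on $N$. For large $N$, set

$$
\varepsilon=e^{-N},\qquad
\psi(v)=\frac N{\sqrt\varepsilon}\,\varphi\Big(\frac{N(v_1-N)}\varepsilon,\frac{v_2}\varepsilon,\frac{v_3}\varepsilon\Big),\qquad
h_N=\varphi^2+\psi^2 .
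$$

The function $\psi$ is supported within distance $C\varepsilon$ of $Ne_1$. So $\varphi$ and $\psi$ have disjoint supports, and $\sqrt{h_N}=\varphi+\psi$. Changing variables, with volume factor $\varepsilon^3/N$, gives

$$
\int\psi^2\le CN\varepsilon^2,\qquad
\int|\nabla\psi|^2\le CN^3,\qquad
\int|e_1\times\nabla\psi|^2\le CN. \tag{1}
$$

**The hydrodynamic bounds.** Since $\psi^2\le CN^2/\varepsilon$, the mass, energy and entropy of $\psi^2$ are all at most $CN^3\varepsilon^2$, which tends to $0$. These three quantities are additive over disjoint supports, and $h_N\ge\varphi^2$. Hence $h_N$ satisfies (H) for large $N$.

**The norms.** The same change of variables gives

$$
\|h_N\|_{L^p_{-q}}\ge c\,N^{-q}\,\frac{N^2}\varepsilon\Big(\frac{\varepsilon^3}N\Big)^{1/p}
=c\,N^{2-q-1/p}\,e^{(1-3/p)N}.
$$

This tends to infinity if $p>3$, or if $p=3$ and $q<5/3$.

**The dissipation.** For $g\ge0$, put

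$$
A_g(v,\xi)=\int\frac{|(v-w)\times\xi|^2}{|v-w|^3}\,g(w)\,dw\le|\xi|^2\int\frac{g(w)}{|v-w|}\,dw .
$$

The inequality $|x-y|^2\le2|x|^2+2|y|^2$ and the symmetry in $(v,w)$ give

$$
D(h_N)\le8\int A_{h_N}\big(v,\nabla\sqrt{h_N}(v)\big)\,dv. \tag{2}
$$

If $g$ is supported in a ball of radius $t$, splitting the integral at $|v-w|=t$ shows that $A_g(v,\xi)\le Ct^2\|g\|_\infty|\xi|^2$. Thus, for every $v$,

$$
A_{\varphi^2}(v,\xi)\le C|\xi|^2,\qquad
A_{\psi^2}(v,\xi)\le CN^2\varepsilon|\xi|^2\le CN^{-3}|\xi|^2 .
$$

If $v\in\operatorname{supp}\psi$ and $w\in\operatorname{supp}\varphi$, then $v-w=Ne_1+O(1)$. So for $v\in\operatorname{supp}\psi$ the first bound improves to

$$
A_{\varphi^2}(v,\xi)\le C\big(N^{-1}|e_1\times\xi|^2+N^{-3}|\xi|^2\big).
$$

Insert these bounds in (2), with $A_{h_N}=A_{\varphi^2}+A_{\psi^2}$, and use (1):

$$
D(h_N)\le C\int|\nabla\varphi|^2+\frac CN\int|e_1\times\nabla\psi|^2+\frac C{N^3}\int|\nabla\psi|^2\le C .
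$$

This proves Theorem 2. ∎

## 4. Remarks

**Where the map comes from.** The norm $|\nabla u|_v$ weights tangential derivatives about $1+r$ times more than radial ones. A radial map $v\mapsto\phi(r)v/r$ compensates for this when its radial stretch $\phi'$ equals $1+r$ times its tangential stretch $\phi/r$. Solving $\phi'=(1+r)\phi/r$ gives $\phi=re^r$.

Geometrically, the anisotropy is that of the paraboloid $\{(v,|v|^2/2)\}$, used by Gressman and Strain [8] for the Boltzmann operator. Lemma 3 exploits two classical facts: rotationally symmetric metrics are conformally flat, and the critical Sobolev inequality is conformally covariant up to a zeroth-order term.

**Other potentials.** Let $\gamma\le0$, and define $D_\gamma$ by replacing $|v-w|^{-3}$ with $|v-w|^\gamma$ in $\Gamma$. The proof of Lemma 2 is unchanged except that $\rho^3$ becomes $\rho^{-\gamma}$. With constants now also depending on $\gamma$, it gives

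$$
\int(1+r)^\gamma f|s|_v^2\le C\Big(D_\gamma(f)+\int(1+r)^{\gamma+2}f\Big)\le C\big(D_\gamma(f)+1\big).
$$

For $u=(1+r)^{(\gamma+3)/2}\sqrt f$ we have $|\nabla u|_v\le C(|s|_v+1)u$. Lemma 3 then yields

$$
\|\langle v\rangle^{\gamma+4/3}f\|_{L^3}\le C\big(D_\gamma(f)+1\big).
$$

This weight is the grazing limit of the Boltzmann weight in [2, main theorem].

## References

1. S. Cameron, L. Silvestre, S. Snelson, *Global a priori estimates for the inhomogeneous Landau equation with moderately soft potentials*, Ann. Inst. H. Poincaré C Anal. Non Linéaire 35 (2018), 625–642.
2. J. Chaker, L. Silvestre, *Entropy dissipation estimates for the Boltzmann equation without cut-off*, Kinet. Relat. Models 16 (2023), 748–763.
3. L. Desvillettes, *Entropy dissipation estimates for the Landau equation in the Coulomb case and applications*, J. Funct. Anal. 269 (2015), 1359–1403.
4. L. Desvillettes, *Some remarks about the link between the Fisher information and Landau or Landau–Fermi–Dirac entropy dissipation*, arXiv:2401.02877.
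5. L. Desvillettes, C. Villani, *On the spatially homogeneous Landau equation for hard potentials, Parts I and II*, Comm. Partial Differential Equations 25 (2000), 179–259 and 261–298.
6. F. Golse, M. P. Gualdani, C. Imbert, A. Vasseur, *Partial regularity in time for the space-homogeneous Landau equation with Coulomb potential*, Ann. Sci. Éc. Norm. Supér. (4) 55 (2022), 1575–1611.
7. F. Golse, C. Imbert, S. Ji, A. F. Vasseur, *Local regularity for the space-homogeneous Landau equation with very soft potentials*, arXiv:2206.05155.
8. P. T. Gressman, R. M. Strain, *Sharp anisotropic estimates for the Boltzmann collision operator and its entropy production*, Adv. Math. 227 (2011), 2349–2384.
9. L.-B. He, J. Ji, Y. Luo, *Existence, uniqueness and smoothing estimates for spatially homogeneous Landau–Coulomb equation in $H^{-1/2}$ space with polynomial tail*, arXiv:2412.07287.
10. S. Ji, *Entropy dissipation estimates for the Landau equation with Coulomb potentials*, arXiv:2305.09841.
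11. L. Silvestre, *Upper bounds for parabolic equations and the Landau equation*, J. Differential Equations 262 (2017), 3034–3055.
12. L. Xu, *Macroscopic $L^\infty$ bounds for the homogeneous Landau–Coulomb equation*, arXiv:2611.17000.
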